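\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\newtheorem*{KT}{Khinchin's Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\mc}{\mathcal}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mc{B}}
\newcommand{\E}{\mc{E}}
\newcommand{\F}{\mc{F}}
\newcommand{\K}{\mc{K}}
\newcommand{\vphi}{\varphi}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\allowdisplaybreaks

\begin{document}

\title[Intermediate convergents with prescribed denominators]{A sharp metric theorem for intermediate convergents with prescribed denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes proved an almost everywhere asymptotic formula for sums over the intermediate convergents to a real number, each weighted by a function of its last partial quotient. We extend the formula to arbitrary sets of denominators and reduce its error term to the optimal order, that of the law of the iterated logarithm, assuming only a finite second moment. We also find the exact hypotheses for larger power error terms, and we determine the limit for every non-increasing weight function. Finally we characterize the sets of integers which contain the denominators of infinitely many intermediate convergents to almost every real number. The criterion disproves a conjecture of Haynes and Vaaler.
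\end{abstract}

\maketitle

\section{Definitions and Statement of Results}

Throughout, $x=[0;a_1,a_2,\ldots]$ is an irrational number in $(0,1)$, and $p_n/q_n$ are its principal convergents, with $p_{-1}=q_0=1$ and $p_0=q_{-1}=0$. The classical result on averages of partial quotients is the following \cite[Theorem 35]{Kh}.

\begin{KT}
If $0\le f(r)\ll r^{1/2-\delta}$ for some $\delta>0$, then for almost every $x$
\[\frac{f(a_1)+\cdots+f(a_n)}{n}\longrightarrow\sum_{r\ge1}f(r)\log_2\left(1+\frac1{r(r+2)}\right).\]
\end{KT}

Haynes \cite{H} gave an analogue for the set of principal and intermediate convergents,
\[\E(x)=\left\{\frac{mp_{n-1}+p_{n-2}}{mq_{n-1}+q_{n-2}}:n\ge1,\ 1\le m\le a_n\right\}.\]
For a rational $\beta\in(0,1)$ let the \emph{height} $h(\beta)$ be its reduced denominator, and let $m(\beta)\ge2$ be its last partial quotient. Given functions $g:\N\to[0,\infty)$ and $w:\N\to[0,1]$, put
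\[M_Q(x)=\sum_{\substack{\beta\in\E(x)\\2\le h(\beta)\le Q}}w(h(\beta))\,g(m(\beta)),\qquad \Phi(Q)=2\sum_{q\le Q}\frac{w(q)\vphi(q)}{q^2},\]
\[G(m)=\sum_{i=2}^mg(i),\qquad \kappa(g)=\sum_{m\ge2}g(m)\log\frac m{m-1}.\]
The main theorem of \cite{H} concerns $w=1$, where $\Phi(Q)=12\pi^{-2}\log Q+O(1)$. It assumes that $g(m)\ll m^{-1/2-\gamma}$ with $\gamma>0$, and gives an asymptotic formula for $M_Q(x)$, for almost every $x$, with error term
\[O\big((\log Q)^{1-\gamma/2}(\log\log Q)^{5/8+\epsilon-\gamma^2}\big).\]
The computation there requires $\gamma<1/2$, so the exponent of $\log Q$ exceeds $3/4$. The main term is printed with $\sum_{m\ge1}g(m)\log(1+1/m)$ in place of $\kappa(g)$. The argument of $g$ in that series must be shifted by one; indeed $g(1)$ cannot affect the asymptotics. Our main result is as follows.

\begin{theorem}\label{main}
Let $w:\N\to[0,1]$ be any function with $\Phi(Q)\to\infty$, and let $g\ge0$. The following hold for almost every $x$ as $Q\to\infty$.
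\begin{enumerate}
\item[(i)] If $\sum G(m)^2/m^2<\infty$, then
\[M_Q(x)=\kappa(g)\Phi(Q)+O_g\big(\sqrt{\Phi(Q)\log\log\Phi(Q)}\big).\]
\item[(ii)] If $1<p<2$ and $\sum G(m)^p/m^2<\infty$, then
\[M_Q(x)=\kappa(g)\Phi(Q)+o\big(\Phi(Q)^{1/p}\big).\]
\item[(iii)] If $g$ is non-increasing, then $M_Q(x)/\Phi(Q)\to\kappa(g)$, whether $\kappa(g)$ is finite or not.
\end{enumerate}
\end{theorem}

Part (i) applies to every $g$ allowed in Haynes's main theorem. For $w=1$ its error term is $O(\sqrt{\log Q\log\log\log Q})$. One may also take $w$ to be the indicator of a set of denominators; for the primes, $\Phi(Q)=2\log\log Q+O(1)$. Each part is best possible in the following sense.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] If $w=1$, $\kappa(g)>0$ and $\sum G(m)^2/m^2<\infty$, then almost everywhere
\[\limsup_{Q\to\infty}\frac{M_Q-\kappa(g)\Phi(Q)}{\sqrt{\Phi(Q)\log\log\Phi(Q)}}>0.\]
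\item[(ii)] If $w=1$, $\kappa(g)<\infty$, $1<p<2$ and $\sum G(m)^p/m^2=\infty$, then the ratio $(M_Q-\kappa(g)\Phi(Q))/\Phi(Q)^{1/p}$ is unbounded almost everywhere.
\item[(iii)] There are $g$ and $w$ with $\kappa(g)<\infty$ and $\Phi(Q)\to\infty$ for which, almost everywhere, $M_Q/\Phi(Q)$ has no finite limit.
\end{enumerate}
\end{theorem}

We do not claim a matching lower bound for each individual $w$.

When $w=1$ the sum $M_Q$ is essentially an ergodic sum for the Gauss map, and is accessible to general limit theorems such as those of \cite{CM,DGM}. For other $w$ it is not an ergodic sum. The closest earlier results then concern reduced solutions of $|x-a/q|<\psi(q)/q$. Following Erd\H os \cite{E}, Vaaler \cite{V}, and Koukoulopoulos and Maynard \cite{KM}, the number of solutions was determined asymptotically by Aistleitner, Borda and Hauke \cite{ABH}. Koukoulopoulos, Maynard and Yang \cite{KMY} obtained the error $O(\Psi^{1/2+\epsilon})$, where $\Psi$ is the main term. Those theorems treat all fractions with a given denominator alike, whereas $m(a/q)$ depends on the inverse of $a$ modulo $q$.

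To describe our substitute for the weak dependence of partial quotients we use the Farey filtration, as Haynes and Vaaler do in \cite{HV}. Let $I_\beta$ be the open interval between the two neighbors of $\beta$ in the Farey sequence of order $h(\beta)$, and let $\chi_\beta$ be its indicator. Then $\beta\in\E(x)$ if and only if $x\in I_\beta$ \cite[Theorem 5]{HV}. Write $\PP$ and $\EE$ for Lebesgue measure and expectation on $(0,1)$. Let $\F_k$ be the $\sigma$-algebra generated by the Farey intervals of order $2^k$, taken to be trivial for $k\le0$, and let $\EE_k=\EE(\,\cdot\mid\F_k)$. For $k\ge1$ put
\[\B_k=(2^{k-1},2^k]\cap\Z,\qquad \psi_k=\Phi(2^k)-\Phi(2^{k-1})<2,\qquad L_k=\log(20/\psi_k)>2,\]
\[Z_k=Z_k[g]=\sum_{\substack{h(\beta)\in\B_k\\ m(\beta)\le k^2}}w(h(\beta))g(m(\beta))\chi_\beta,\qquad V(g)=\sum_{m\ge2}\frac{g(m)G(m)}m.\]
Blocks with $\psi_k=0$ contribute nothing and will be ignored. Here and below it is convenient to redefine $m((q-1)/q)$ to be $q$. This changes $M_Q(x)$ by $O_x(1)$.

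\begin{theorem}\label{mix}
There is an absolute constant $c_0>0$ such that, uniformly in $w$, $g\ge0$, $k\ge1$ and $j\ge0$,
\[\|\EE_{k-j}Z_k-\EE Z_k\|_2^2\ll2^{-c_0j}s_k,\quad\text{where}\quad s_k=\EE Z_k^2+\psi_k\sup_m\frac{G(m)^2}{m^2}.\]
Moreover $s_k\ll\psi_kV(g)$.
\end{theorem}

Our last result settles the problem posed at the end of the introduction of \cite{H}. Haynes and Vaaler \cite[Conjecture 1]{HV} conjectured that if
\begin{equation}\label{HVsum}
\sum_{q\in\mc Q}\frac{\vphi(q)\log q}{q^2}=\infty,
\end{equation}
then for almost every $x$ infinitely many elements of $\E(x)$ have height in $\mc Q$.

\begin{theorem}\label{crit}
Let $\mc Q=\{n_1<n_2<\cdots\}\subseteq\N$. The set of $x$ for which infinitely many elements of $\E(x)$ have height in $\mc Q$ has measure $0$ or $1$ according as
\begin{equation}\label{newsum}
\sum_{j\ge1}\frac{\vphi(n_j)}{n_j^2}\log\frac{en_j}{j}
\end{equation}
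converges or diverges.
\end{theorem}

For $n_j=\lfloor j\log^2(j+2)\rfloor$ the series \eqref{newsum} converges, while \eqref{HVsum} holds because $\vphi(n)\gg n/\log\log n$. Thus the conjecture is false.

\section{Proof of Theorem \ref{mix}}

We write $e(y)=e^{2\pi iy}$. A star restricts a sum to integers coprime to the modulus, and $\bar v$ is the inverse of $v$ to that modulus. The functions $\mu,\tau,\sigma$ have their usual arithmetic meanings, and $c$ denotes a small positive absolute constant, not always the same. We use three standard estimates, for which see \cite{IK}.
\begin{itemize}
\item The large sieve: if $\theta$ is a trigonometric polynomial of degree at most $N$, then $\sum_{q\le X}\sum^*_{a\bmod q}|\theta(a/q)|^2\ll(X^2+N)\|\theta\|_2^2$.
\item Weil's bound: the sum $S(n,b;q)=\sum^*_{a\bmod q}e((na+b\bar a)/q)$ has modulus at most $\tau(q)(n,b,q)^{1/2}q^{1/2}$.
\item The upper bound sieve: if $\mc P$ is a set of primes not exceeding $y$, then $O(y\prod_{p\in\mc P}(1-1/p))$ positive integers up to $y$ have no factor in $\mc P$.
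\end{itemize}

Let $\beta=a/q$, let $v=\bar a\in(0,q)$, and let $u=\min(v,q-v)$. The endpoints of $I_\beta$ have heights $v$ and $q-v$, and
\begin{equation}\label{coords}
m(\beta)=\lfloor q/u\rfloor,\qquad |I_\beta|=\frac1{v(q-v)}\le\frac2{uq}\ll\frac{m(\beta)}{q^2}.
\end{equation}
In order of increasing height, the elements of $\E(x)$ of height at least $2$ are
\[\frac{mp_n+p_{n-1}}{mq_n+q_{n-1}},\qquad n\ge0,\quad2\le m\le a_{n+1}+1.\]
We call those with a given $n$ a \emph{run}. On this run $u=q_n$, and $p_n/q_n$ is an endpoint of $I_\beta$. Also $m(\beta)=m$, except that $m(\beta)=m+1$ when $n=a_1=1$. Since $q_{n+2}\ge2q_n$, at most three runs have heights in a given $\B_k$. Expanding the square of the contribution of each run, we obtain
\begin{equation}\label{square}
Z_k[g]^2\le6Z_k[gG].
\end{equation}

\begin{lemma}\label{basic}
We have
\begin{equation}\label{mean}
\EE Z_k[g]=\big(1+O(2^{-k/2})\big)\psi_k\sum_{2\le m\le k^2}g(m)\log\frac m{m-1}.
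\end{equation}
For $T\ge1$, the event that some $\beta\in\E(x)$ has $h(\beta)\in\B_k$ and $m(\beta)>T$ has probability $O(1/T)$. Its conditional probability given $\F_{k-j}$ is $O(2^{-j}+1/T)$ for every $j\ge0$.
\end{lemma}

\begin{proof}
For $q>2$, M\"obius inversion gives
\[\sum_{\substack{h(\beta)=q\\m(\beta)=m}}|I_\beta|=\ssum_{q/(m+1)<u\le q/m}\frac2{u(q-u)}=\frac{2\vphi(q)}{q^2}\log\frac m{m-1}+O\left(\frac{m\tau(q)}{q^2}\right),\]
and \eqref{mean} follows.

Let $X=2^k$ and $1\le j\le k$. Let $A$ be a Farey interval of order $2^{k-j}$ whose endpoints have heights $r$ and $s$, so that $|A|=1/(rs)$. If the event occurs at $x\in A$, then $I_\beta\subseteq A$. By \eqref{coords}, $x$ is then within $4/(uX)$ of a fraction of height $u\le X/T$ in the closure of $A$. The endpoints of $A$ account for measure at most $4(r+s)|A|/X\ll2^{-j}|A|$. The interior fractions have heights $ir+i's$ with $i,i'\ge1$, and account for at most
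\[\frac8X\sum_{ir+i's\le X/T}\frac1{ir+i's}\le\frac8X\iint_{\substack{y,z>0\\yr+zs\le X/T}}\frac{dy\,dz}{yr+zs}=\frac{8|A|}T.\]
The case $j=k$ gives the unconditional bound, since the event is empty if $T>X$. This also covers $j>k$, and $j=0$ is trivial.
\end{proof}

In the next three lemmas $X,K\ge1$, the $\alpha_q$ are complex numbers of modulus at most $1$ supported on $(X/2,X]$, and $\psi=\sum|\alpha_q|\vphi(q)/q^2\in(0,1]$.

\begin{lemma}\label{anat}
We have $X^{-1}\sum|\alpha_q|\,q/\vphi(q)\ll\psi\log(3/\psi)\ll\psi^{3/4}$.
\end{lemma}

\begin{proof}
For $s\ge1$, writing $(q/\vphi(q))^s$ as a sum over divisors of $q$ gives
\[\frac1X\sum_{q\le X}\Big(\frac q{\vphi(q)}\Big)^s\le\prod_p\Big(1+\frac{(1-1/p)^{-s}-1}p\Big)\ll\prod_{p\le s}(1-1/p)^{-s}\le O(\log2s)^s.\]
By H\"older's inequality the quantity in the lemma is $O(\psi^{1-1/r}\log^22r)$ for each $r>1$. Take $r=\log(3/\psi)$.
\end{proof}

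\begin{lemma}\label{LS}
For every integer $b$,
\begin{equation}\label{LS1}
\sum_{0<|n|\le X^2/K}\Big|\sum_q\alpha_qS(n,b;q)\Big|^2\ll(1+|b|)K^{-c}X^4\psi.
\end{equation}
If $\alpha$ is supported on multiples of $r$, then for every integer $s$,
\begin{equation}\label{LS2}
\sum_{0<|n|\le X^2/K}\Big|\sum_q\alpha_qS(n+sq/r,0;q)\Big|^2\ll rK^{-c}X^4\psi.
\end{equation}
\end{lemma}

\begin{proof}
The left sides decrease with $K$ and vanish for $K>X^2$. Replacing $K$ by $K^{1/4}$, we may assume that $K\le X^{1/2}$. Put $N=X^2/K$, and let $H$ denote $1+|b|$ or $r$ respectively. We show that each left side is
\begin{equation}\label{target}
\ll N\sum_q|\alpha_q|^2\vphi(q)+\min\Big\{\Big(\sum_q|\alpha_q|\sigma(q)\Big)^2,\ H^3K^{-1/5}X^4\Big\}.
\end{equation}
This suffices: the first term is at most $X^4\psi/K$, the first entry of the minimum is $O(X^4\psi^{3/2})$ by Lemma \ref{anat}, and $\min(y,z)\le y^{2/3}z^{1/3}$.

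For \eqref{LS2}, expand the square and use $S(n,0;q)=\sum_{d\mid(n,q)}d\mu(q/d)$. For $d\mid q$ and $d'\mid q'$ we must count the $n$ with $0<|n|\le N$, $d\mid n+sq/r$ and $d'\mid n+sq'/r$. The congruences define at most one class modulo $[d,d']$, and they force $[d,d']\mid rn$. So the count is $2N$ times the density of solutions, with error $O(\min(1,rN/[d,d']))$. By orthogonality of the functions $n\mapsto e(na/q)$, the main terms add up to $2N\sum|\alpha_q|^2\vphi(q)$. The total error is
\[\ll\sum_{q,q'}|\alpha_q\alpha_{q'}|\sum_{d\mid q,\ d'\mid q'}\min\big(dd',\,rN(d,d')\big).\]
This is at most $(\sum|\alpha_q|\sigma(q))^2$. Bounding the minimum by the geometric mean, it is also at most
\[X^2(rN)^{1/2}\sum_{d,d'\le X}\frac{(d,d')^{1/2}}{(dd')^{1/2}}\ll X^3(rN)^{1/2}=X^4(r/K)^{1/2}.\]
This proves \eqref{LS2}, and hence the case $b=0$ of \eqref{LS1}.

Now let $b\ne0$. Insert the weight $(\sin(\pi n/2N)/(\pi n/2N))^2$, extend the sum to all $n$, and apply Poisson summation. The left side of \eqref{LS1} is then
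\[\ll N\sum_{a_1/q_1,\ a_2/q_2}\alpha_{q_1}\overline{\alpha_{q_2}}\,e\Big(\frac{b\bar a_1}{q_1}-\frac{b\bar a_2}{q_2}\Big)\Big(1-\frac{2N|C|}{q_1q_2}\Big)_+,\qquad C=a_1q_2-a_2q_1,\]
where we sum over pairs of reduced fractions modulo simultaneous integer translation. The terms with $C=0$ give the first term of \eqref{target}. For given $q_1,q_2$, the number $C$ is a multiple of $(q_1,q_2)$, and each value arises from at most $(q_1,q_2)$ pairs. So the other terms contribute $O((\sum|\alpha_q|q)^2)$.

To bound them in a second way, by symmetry we may fix $C$ with $1\le C\le K$. If $a_1v-a'q_1=1$, then
\[(a_2,q_2)=C(a',v)+D(a_1,q_1)\]
as vectors, for some $D$ coprime to $C$. There is exactly one choice of $v$ for which $1\le D\le C$. Thus the pairs correspond bijectively to the triples $q_1,v,D$ in which $v$ is an integer coprime to $q_1$, $D\in[1,C]$ is coprime to $C$, and $q_2=Cv+Dq_1>0$. If $D\bar D\equiv1\pmod C$, then $(\bar Dq_2-q_1)/C$ is an inverse of $a_2$ modulo $q_2$. Hence
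\[\frac{\bar a_1}{q_1}-\frac{\bar a_2}{q_2}\equiv-\frac{D+\bar D}C+\frac1C\Big(\frac{q_1}{q_2}+\frac{q_2}{q_1}\Big)\pmod1.\]
The factors $e(b(q_1/q_2+q_2/q_1)/C)$ and $(1-2NC/(q_1q_2))_+$ are functions of $\log(q_1/q_2)$ and of $\log(q_1q_2)$ on intervals of bounded length, with Lipschitz constants $O(|b|)$ and $O(1)$. Expanding them in absolutely convergent Fourier series separates $q_1$ from $q_2$ at the cost of a factor $O(|b|)$.

Next detect the coprimality of $v$ and $q_1$ by summing $\mu(d)$ over their common divisors, and write $q_i=dr_i$. For each $d\le X$ we are left with
\begin{equation}\label{bil0}
\ssum_{D\bmod C}e\Big(-\frac{b(D+\bar D)}C\Big)\sum_{z\bmod C}f_1(z)f_2(Dz),
\end{equation}
where $f_i(z)$ is a sum of numbers of modulus at most $1$ over the $r_i\le X/d$ with $r_i\equiv z\pmod C$. In particular $\sum_z|f_i(z)|^2\le X^2/(d^2C)+X/d$. The group $(\Z/C\Z)^*$ acts unitarily on functions modulo $C$. Decomposing this action into characters $\chi$, we bound \eqref{bil0} by
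\[\Big(\frac{X^2}{d^2C}+\frac Xd\Big)\max_\chi|S_\chi(b,b)|,\qquad S_\chi(y,z)=\ssum_{D\bmod C}\chi(D)e\Big(\frac{yD+z\bar D}C\Big).\]
We estimate $S_\chi$ by Kloosterman's fourth moment method. Orthogonality and Weil's bound give
\[\sum_{y,z\bmod C}|S_\chi(y,z)|^4\le\sum_{y,z\bmod C}|S(y,z;C)|^4\le\tau(C)^5C^4.\]
Also $|S_\chi(bt,b\bar t)|=|S_\chi(b,b)|$ for every unit $t$, and there are at least $\vphi(C)/|b|$ distinct pairs $(bt,b\bar t)$. Therefore $S_\chi(b,b)\ll|b|^{1/4}C^{4/5}$. Summing over $d\le X$ and $C\le K\le X^{1/2}$, the terms with $C\ne0$ contribute
\[\ll|b|^{5/4}N\sum_{C\le K}C^{4/5}\frac{X^2}C\ll|b|^{5/4}K^{-1/5}X^4.\qedhere\]
\end{proof}

\begin{lemma}\label{dual}
Let $\theta$ be a trigonometric polynomial of mean zero and degree at most $X^2/K$. If each $J_q$ is a set of at most $q$ consecutive integers, then
\begin{equation}\label{dual1}
\sum_q\alpha_q\ssum_{v\in J_q}\theta(\bar v/q)\ll K^{-c}X^2\psi^{1/2}\|\theta\|_2.
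\end{equation}
If $\alpha$ is supported on multiples of $r$, then for every integer $b$,
\begin{equation}\label{dual2}
\sum_q\alpha_q\ssum_{v\bmod q}e(bv/r)\theta(\bar v/q)\ll r^2K^{-c}X^2\|\theta\|_2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $K\le X^2$. Let $c\le1$ be as in Lemma \ref{LS}, and put $H=\lfloor K^{c/4}\rfloor$. The condition $v\in J_q$ restricts $v/q$ to an arc of $\R/\Z$. Replace the indicator of this arc by its Fej\'er mean of order $H$. By Cauchy's inequality and \eqref{LS1}, applied for each $|b|\le H$, the resulting sum is $O(H^{3/2}K^{-c/2}X^2\psi^{1/2}\|\theta\|_2)$.

The pointwise error of this replacement is at most $1$, and it is $O(H^{-1/2})$ unless $v/q$ is within $H^{-1/2}$ of an endpoint of the arc. The exceptional reduced residues number $O(\vphi(q)H^{-1/2}+\tau(q))=O(\vphi(q)H^{-1/2})$. By Cauchy's inequality and the large sieve, the total error is $O(H^{-1/4}X^2\psi^{1/2}\|\theta\|_2)$. This proves \eqref{dual1}.

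For \eqref{dual2}, put $a=\bar v$. Write $e(b\bar a/r)$ as a combination of the $r$ functions $e(sa/r)$, with coefficients of modulus at most $1$, and apply \eqref{LS2}.
\end{proof}

\begin{lemma}\label{transfer}
Let $X=2^k$ and $Z=\sum\omega(\beta)\chi_\beta$, where $\omega\ge0$ and the sum is over $h(\beta)\in\B_k$, $m(\beta)\le T$. Let $j\ge0$, and let $f$ be $\F_{k-j}$-measurable with mean zero. There is a trigonometric polynomial $\theta$ of mean zero and degree at most $X^2/2^j$, with $\|\theta\|_2\le\|f\|_2$ and $\|\theta\|_\infty\le\|f\|_\infty$, such that
\[\EE(Zf)=\sum\omega(\beta)|I_\beta|\theta(\beta)+O\big(T2^{-j/2}\|Z\|_2\|f\|_2\big).\]
\end{lemma}

\begin{proof}
We may assume that $j<k$, as otherwise $f=0$. Put $Y=2^{k-j}$. Since $f$ is constant on arcs of length at least $Y^{-2}$, we have $\|f(\cdot+y)-f\|_2\ll Y|y|^{1/2}\|f\|_2$. Hence the Fej\'er mean $\theta$ of $f$ of order $XY$ satisfies $\|f-\theta\|_2\ll2^{-j/2}\|f\|_2$. By \eqref{coords},
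\[\Big|\EE(Z\theta)-\sum\omega(\beta)|I_\beta|\theta(\beta)\Big|\le\sum\omega(\beta)|I_\beta|\int_{I_\beta}|\theta'|\ll\frac T{X^2}\|Z\|_2\|\theta'\|_2,\]
and $\|\theta'\|_2\le2\pi XY\|f\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mix}]
Let $T=2^{\eta j}$, with $\eta>0$ small and absolute. Split $Z_k=Z'+Z''$ according as $m(\beta)\le T$ or not. Lemma \ref{basic} and Cauchy's inequality give $(\EE_{k-j}Z'')^2\ll T^{-1}\EE_{k-j}Z_k^2$, which is enough for $Z''$.

To treat $Z'$, let $f$ be $\F_{k-j}$-measurable with mean zero and $\|f\|_2=1$, and apply Lemma \ref{transfer}. For fixed $m(\beta)=m$, the ratio $\xi=v/q$ lies in one of two intervals. On each of them $q^2|I_\beta|=1/(\xi(1-\xi))$ is monotone and $O(m)$. Partial summation in $\xi$ and \eqref{dual1}, with $K=2^j$, therefore give
\[\EE(Z'f)\ll T\,G(\lfloor T\rfloor)2^{-cj}\psi_k^{1/2}+T2^{-j/2}\|Z_k\|_2\ll T^22^{-cj}s_k^{1/2}.\]
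Taking the supremum over $f$ proves the first assertion. The second follows from \eqref{square}, \eqref{mean} and the inequality $G(m)^2\le2mV(g)$.
\end{proof}

The following consequence is obtained by McLeish's method \cite{M}.

\begin{corollary}\label{maximal}
Let $Z_k=Z_k[g_k]$, where $g_k\ge0$ may depend on $k$, and let $j_k\ge j\ge0$. Then
\[\EE\max_{n\le N}\Big|\sum_{k\le n}(\EE_{k-j_k}Z_k-\EE Z_k)\Big|^2\ll2^{-c_0j}\sum_{k\le N}s_k.\]
If $s_k\ll\EE Z_k$ and $\sum\EE Z_k=\infty$, then $\sum Z_k=\infty$ almost everywhere.
\end{corollary}

\begin{proof}
The $k$th summand is $\sum_{i\ge j_k}D_{k,i}$, where
\begin{equation}\label{Dki}
D_{k,i}=\EE_{k-i}Z_k-\EE_{k-i-1}Z_k.
\end{equation}
For fixed $i$ these are martingale differences in $k$, and $\|D_{k,i}\|_2^2\ll2^{-c_0i}s_k$. Apply Doob's inequality for each $i$, and then Minkowski's inequality. The last assertion follows from the case $j_k=0$ and Chebyshev's inequality.
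\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{crit}}

We first control repeated visits of one run to a sparse set. Put
\[\delta_k=2^{-k}\sum_{q\in\B_k}w(q),\]
so that $\delta_k\ll\psi_kL_k$ by Lemma \ref{anat}.

\begin{lemma}\label{pairs}
Let $T_k=\max\{2,\exp(L_k-AL_k/\log L_k)\}$, where $A$ is a sufficiently large absolute constant. If $g\le1$ and $g(m)=0$ for $m>T_k$, then $s_k\ll\EE Z_k+\psi_k$.
\end{lemma}

\begin{proof}
Write $X=2^k$, $T=T_k$ and $L=L_k$. If $T=2$ then $Z_k\le3$, so assume that $T>2$. Two fractions counted by $Z_k$ in the same run have heights $q'<q$ with $q-q'=iu$ and $i\le T$. The numbers $q$ and $u$ determine the later fraction $\beta$ up to two choices, and $|I_\beta|\ll T/X^2$. If $\tau(n;T)$ denotes the number of divisors of $n$ up to $T$, it follows that
\[\EE Z_k^2\ll\EE Z_k+\frac T{X^2}\sum_{\substack{q,q'\in\B_k\\q'<q}}w(q)w(q')\tau(q-q';T).\]
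For $r\in\N$ the function $\tau^r$ is at most the $2^r$-fold divisor function. Applying this to the part of $n$ composed of primes up to $T$ gives
\[\frac1X\sum_{n\le X}\tau(n;T)^r\le\prod_{p\le T}(1-1/p)^{-2^r}\le O(L)^{2^r}.\]
Take $r=\lceil\frac12\log_2L\rceil$ and use H\"older's inequality in $q'$. The last term in the bound for $\EE Z_k^2$ is then at most
\[T\delta_k^{2-1/r}O(L)^{2^r/r}\ll T\psi_k^2\exp(O(L/\log L))\ll\psi_k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $w$ be the indicator of $\mc Q$. We first show that \eqref{newsum} converges if and only if $\sum\psi_kL_k$ does. Among the $n_j\in\B_k$, those with $j\ge2^ke^{-L_k}$ contribute $O(\psi_kL_k)$ to \eqref{newsum}. The others contribute
\[\ll2^{-k}\sum_{j<2^ke^{-L_k}}\log(e2^k/j)\ll\psi_kL_k.\]
Conversely, suppose that \eqref{newsum} converges, so that $\sum\psi_k<\infty$. Let
\[\rho_k=2^{-k}\#(\mc Q\cap[1,2^k])\le2^{-k}+\sum_{i\le k}2^{i-k}\delta_i.\]
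Since $\delta_k^3\ll\psi_k$, Young's inequality shows that $\sum\rho_k^3<\infty$. If $\rho_k>\psi_k^{1/4}$, then $\psi_kL_k\ll\rho_k^3$. Otherwise $\log(en_j/j)\ge\max(1,\log(1/\rho_k))\gg L_k$ for every $n_j\in\B_k$. Hence $\sum\psi_kL_k<\infty$.

Assume now that $\sum\psi_kL_k<\infty$. By Lemma \ref{basic}, the expected number of $\beta\in\E(x)$ with $h(\beta)\in\mc Q\cap\B_k$ and $m(\beta)\le\min(k^2,e^{L_k})$ is $O(\psi_kL_k)$. The probability that there is one with larger $m(\beta)$ is $O(k^{-2}+\psi_k)$. The Borel--Cantelli lemma gives measure zero.

If instead $\sum\psi_kL_k=\infty$, the series still diverges when restricted to large $k$ with $\psi_k\ge k^{-2}$. For these $k$ let $g_k$ be the indicator of $[2,T_k]$, and for the others let $g_k=0$. In the former case $\log\min(T_k,k^2)\asymp L_k$, so $\EE Z_k\asymp\psi_kL_k$. Lemma \ref{pairs} and Corollary \ref{maximal} show that $\sum Z_k=\infty$ almost everywhere.
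\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $w=1$, let $U$ be the Gauss map, and put
\[F(x)=G(a_1+1)+12\pi^{-2}\kappa(g)\log x.\]
For the Gauss measure $dx/((1+x)\log2)$, the functions $G(a_1+1)$ and $\log x$ have means $\kappa(g)/\log2$ and $-\pi^2/(12\log2)$. So $F$ has mean zero. At height $Q=q_n+q_{n-1}$ exactly $n$ runs have been completed, and $\prod_{i<n}U^ix\asymp1/Q$. Thus
\begin{equation}\label{birk}
M_Q(x)-\kappa(g)\Phi(Q)=\sum_{i<n}F(U^ix)+O_x(1).
\end{equation}
Also $\Phi(Q)\asymp n$ almost everywhere, by the Khinchin--L\'evy theorem.

(i) We use Gordin's decomposition. The transfer operator of $U$ is
\[\mc Lf(x)=\sum_{a\ge1}\frac{1+x}{(a+x)(a+x+1)}f\Big(\frac1{a+x}\Big).\]
Termwise differentiation shows that $\mc LF$ is Lipschitz. The iterates under $\mc L$ of a Lipschitz function of mean zero tend to zero uniformly and exponentially \cite[Chapter 2]{IoK}. Hence $\rho=\sum_{n\ge1}\mc L^nF$ is bounded and continuous, and the square integrable function $F_0=F+\rho-\rho\circ U$ satisfies $\mc LF_0=0$. So the $F_0\circ U^i$ are stationary ergodic reverse martingale differences. By \cite[Corollary 2.5]{CM}, almost everywhere,
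\[\limsup_{n\to\infty}(2n\log\log n)^{-1/2}\sum_{i<n}F_0(U^ix)=\|F_0\|_2,\]
the norm being taken for the Gauss measure.

If this norm were zero, then by continuity $F$ would sum to zero on every periodic orbit. Comparing the orbits with periods $(1)$, $(2)$ and $(1,2)$, and using $\kappa(g)>0$, we would obtain $\frac12(\sqrt5-1)(\sqrt2-1)=2-\sqrt3$. This is false.

(ii) Here $G(a_1+1)\notin L^p$. By the Borel--Bernstein theorem \cite[Theorem 30]{Kh}, almost everywhere, for each $A\in\N$ we have $G(a_n+1)>An^{1/p}$ infinitely often, while $\log a_n\ll\log n$. Subtracting consecutive instances of \eqref{birk} gives the claim.

(iii) For $i\ge1$ let $y_i=2^{4^i}$ and $m_i=2^iy_i$. Put $g(m_i)=y_i$, and $g=0$ elsewhere, so that $\kappa(g)<\infty$. Define $w$ recursively: $w(1)=1$, and $w=\Phi(2^{k-1})/y_{i(k)}$ on $\B_k$, where $i(k)$ is the least $i$ with $y_i\ge\Phi(2^{k-1})$. Then $\log(\Phi(2^k)/\Phi(2^{k-1}))\asymp1/y_{i(k)}$. Thus $\Phi\to\infty$, and each large $i$ equals $i(k)$ for $\asymp4^iy_i=2^im_i$ values of $k$. All but at most $m_i^{1/2}$ of them satisfy $m_i\le k^2$.

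On those $k$ apply Corollary \ref{maximal}, with the weight $1$ in place of $w$ and with $g_k$ the indicator of $\{m_{i(k)}\}$. We have $s_k\ll\EE Z_k\asymp1/m_{i(k)}$, and these numbers have infinite sum. So for almost every $x$ there are infinitely many $k$ for which some $\beta\in\E(x)$ has $h(\beta)\in\B_k$ and $m(\beta)=m_{i(k)}$. For such $k$ we have $M_{2^k}-M_{2^{k-1}}\ge\Phi(2^{k-1})\sim\Phi(2^k)$, which rules out a finite limit.
\end{proof}

\section{Proof of Theorem \ref{main}}

To reach the iterated logarithm we need weak dependence for the squares of our sums, and these involve two denominators at once. We begin with an estimate of Barban--Davenport--Halberstam type. Given complex numbers $\gamma_y$ supported on the integers in $[1,X]$, let $\hat\gamma(\xi)=\sum\gamma_ye(-y\xi)$ and write
\[N(u,z)=\sum_{y\equiv z\bmod u}\gamma_y=\sum_{d\mid u}N_d(u,z),\qquad N_d(u,z)=\frac1u\ssum_{b\bmod d}\hat\gamma(b/d)e(bz/d).\]

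\begin{lemma}\label{BDH}
Let $R\ge1$, and for each $u$ let $\mc D_u$ be a set of divisors of $u$ exceeding $R$. Then
\[\sum_{U/2<u\le U}\ \sum_{z\bmod u}\Big|\sum_{d\in\mc D_u}N_d(u,z)\Big|^2\ll\Big(\frac XR+U\Big)\sum_y|\gamma_y|^2.\]
\end{lemma}

\begin{proof}
By Parseval's identity the left side is at most $\sum_{R<d\le U}d^{-1}\sum^*_b|\hat\gamma(b/d)|^2$. Apply the large sieve in dyadic ranges of $d$.
\end{proof}

The next proof extracts a prime factor of the denominator and then applies Cauchy's inequality, in the manner of Daboussi and K\'atai \cite{Ka}.

\begin{lemma}\label{bilinear}
Let $\alpha_q$ and $\gamma_y$ have modulus at most $1$ and be supported on $(X/2,X]$ and $[1,X]$ respectively. Let $C\ne0$ and $D$ be integers, let $\mc J\subseteq\R$ be an interval, and let $K\ge2$. If $\theta$ is a trigonometric polynomial of mean zero and degree at most $X^2/K$, with $\|\theta\|_\infty\le1$, then
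\[\sum_q\alpha_q\ssum_{v/q\in\mc J}\gamma_{Cv+Dq}\,\theta(\bar v/q)\ll C^2X^2(\log K)^{-1/4}.\]
\end{lemma}

\begin{proof}
We may assume that $K$ is large and $K\le X^2$. It suffices to prove the bound $O(C^2X^2(\log K)^{-1/2})$ when $\mc J=\R$. Indeed, with $y=Cv+Dq$, the condition $v/q\in\mc J$ restricts $y/q$ to a subinterval of $[0,2]$. Divide the range of $q$ into $H=\lceil(\log K)^{1/4}\rceil$ equal parts, and on each part replace $q$ in this condition by an endpoint. The total error is $O(X^2/H)$, and the condition can then be absorbed into $\gamma$.

Let $P_0=\exp(\sqrt{\log K})$ and $P_1=K^\eta$, with $\eta>0$ small and absolute. We may assume that $|C|<P_0$, since the sum is trivially $O(X^2)$. By the upper bound sieve, the $q$ with no prime factor in $(P_0,P_1]$ contribute $O(X^2(\log K)^{-1/2})$. For every other $q$ choose one such factor $\ell$, and write $q=\ell r$. Put $\alpha_{\ell,r}=\alpha_q$ for the chosen factorizations and $\alpha_{\ell,r}=0$ otherwise.

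Restrict $\ell$ to one class modulo $C$ and to one range $(P,2P]$, where $P_0\le P\le P_1$. Then $X/(4P)<r\le X/P$. We show that this part of the sum is $O(|C|^{1/2}X^2P^{-1/2})$. Summing over the classes and over $P=2^iP_0$ will finish the proof. Write
\[\theta(z)=\theta_\ell(z)+\theta^\ell(\ell z),\qquad\theta^\ell(\ell z)=\frac1\ell\sum_{s\bmod\ell}\theta(z+s/\ell),\]
and let $\Sigma_1$ and $\Sigma_2$ be the corresponding contributions. Then $|\theta_\ell|\le2$, and $\theta_\ell$ has no frequency divisible by $\ell$. Also $|\theta^\ell|\le1$, and $\theta^\ell$ has mean zero and degree at most $X^2/(KP)$.

In $\Sigma_1$ we sum outermost over $r$ and $y$. They are subject to $y\equiv D\ell r\pmod C$, a condition independent of $\ell$. Put $v_\ell=(y-D\ell r)/C$. Cauchy's inequality gives
\[|\Sigma_1|^2\le\frac{X^2}P\sum_{\ell,\ell'}\Big|\sum_r\alpha_{\ell,r}\overline{\alpha_{\ell',r}}\sum_{1\le y\le X}\theta_\ell\Big(\frac{\overline{v_\ell}}{\ell r}\Big)\overline{\theta_{\ell'}\Big(\frac{\overline{v_{\ell'}}}{\ell'r}\Big)}\Big|,\]
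where $y$ lies in the class just mentioned and $(v_\ell,\ell r)=(v_{\ell'},\ell'r)=1$. The terms with $\ell=\ell'$ contribute $O(X^4/P)$.

For $\ell\ne\ell'$, choose a multiple $n$ of $\ell\ell'$ with $n\equiv\ell\pmod C$. Put $v'=(y-Dnr)/C$ and $q'=\ell\ell'r\in(PX/2,2PX]$. Then $v'\equiv v_\ell\pmod{\ell r}$ and $v'\equiv v_{\ell'}\pmod{\ell'r}$. The sum over $y$ therefore equals
\[\ssum_{v'\in J_{q'}}\Theta(\overline{v'}/q'),\qquad\Theta(z)=\theta_\ell(\ell'z)\overline{\theta_{\ell'}(\ell z)},\]
where $J_{q'}$ consists of at most $X\le q'$ consecutive integers. The polynomial $\Theta$ has degree at most $4PX^2/K$. It has mean zero, since $\ell$ divides every frequency of its second factor and no frequency of its first. By \eqref{dual1} the sum over $r$ is $O(K^{-c}P^2X^2)$. Consequently
\[|\Sigma_1|^2\ll X^4(P^{-1}+P^3K^{-c})\ll X^4/P.\]

In $\Sigma_2$ we may relax $(v,\ell r)=1$ to $(v,r)=1$ at a cost of $O(X^2/P)$. Grouping the $v$ modulo $r$, we obtain
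\[\sum_\ell\sum_r\alpha_{\ell,r}\ssum_{v\bmod r}\theta^\ell(\bar v/r)\sum_{d\mid Cr}N_d(|C|r,\,Cv+D\ell r).\]
Distinct $v$ modulo $r$ give distinct classes modulo $|C|r$. By Cauchy's inequality and Lemma \ref{BDH}, the terms with $d>P$ contribute $O((X/P)(|C|X^2/P)^{1/2})$ for each $\ell$. This is $O(|C|^{1/2}X^2P^{-1/2})$ in all.

For the remaining terms, open $N_d$ and fix $\ell$, $d\le P$ and $b$ modulo $d$. There are $O(P^3)$ choices. With $d'=d/(d,C)$, the condition $d\mid Cr$ says that $d'\mid r$, and $v\mapsto e(bCv/d)$ is an additive character modulo $d'$. The factor $\hat\gamma(b/d)e(bD\ell r/d)/(|C|r)$ is $O(P)$ and does not depend on $v$. So \eqref{dual2}, with $K/(4P)$ in place of $K$, bounds each such sum by $O(P^2K^{-c}X^2)$. Their total is $O(P^5K^{-c}X^2)=O(X^2/P)$.
\end{proof}

\begin{lemma}\label{squares}
Let $J\ge1$, $n\ge0$ and $B=2^J$. Suppose that $g\le B$ and that $g(m)=0$ for $m>B$. Put $W=Z_{n+1}+\cdots+Z_{n+J}$, and write $W^2=W'+W''$, where $W'$ collects the products of a fraction with itself. Then
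\[\EE W''\ll B^{O(1)}(\psi_{n+1}+\cdots+\psi_{n+J})^{3/2}.\]
If $j\ge1$ and $f$ is $\F_{n-j}$-measurable with $|f|\le1$, then
\[\cov\big((W-\EE W)^2,f\big)\ll B^{O(1)}j^{-1/4}.\]
\end{lemma}

\begin{proof}
The intervals $I_\beta$ are nested or disjoint. Thus $W''$ is twice a sum of multiples of $\chi_\beta$ over pairs with $I_\beta\subsetneq I_{\beta^*}$. A step down the Farey tree replaces the pair $(y,z)$ of endpoint heights by $(y+z,z)$ or $(y,y+z)$. So the $\beta^*$ with $I_\beta\subsetneq I_{\beta^*}$ correspond bijectively to the non-negative matrices $\Gamma\ne I$ in $\mathrm{SL}_2(\Z)$ for which
\[\binom{v^*}{q^*-v^*}=\Gamma^{-1}\binom v{q-v}\]
has positive entries. In our sum $q/q^*<B$ and $m(\beta^*)\le B$, so the entries of $\Gamma$ are $O(B^2)$. We have $q^*=Cv+Dq$, where $C$ and $D$ are integers depending only on $\Gamma$. Here $C=O(B^2)$, and $C\ne0$ because $0<q^*<q$.

Fix $\Gamma$, $m(\beta)$, $m(\beta^*)$ and the block $\B_k$ containing $q$. The first three choices restrict $v/q$ to at most four intervals $\mc J$. Hence $W''$ is a combination, with coefficients at most $2B^2$, of $B^{O(1)}$ functions of the form
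\[\sum_{q\in\B_k}w(q)\ssum_{v/q\in\mc J}\gamma_{Cv+Dq}\,\chi_{\bar v/q}.\]
Here $\gamma$ is $w$ restricted to the permitted values of $q^*$, and each of these functions is at most $3$. In each of them $q$ and $q^*$ determine $\beta$, and $|I_\beta|\ll B/(qq^*)$. So the mean is $O(B(\delta_{n+1}+\cdots+\delta_{n+J})^2)$, and Lemma \ref{anat} gives the first assertion.

To each of these functions apply Lemma \ref{transfer} with $f-\EE f$. Remove the factor $q^2|I_\beta|$ by partial summation in $v/q$, and use Lemma \ref{bilinear} with $K=2^j$. This gives $\cov(W'',f)\ll B^{O(1)}j^{-1/4}$. Theorem \ref{mix} gives stronger bounds for $W$ and, when applied with $w^2$ and $g^2$, for $W'$. Since $\EE W\ll B^{O(1)}$, the second assertion follows.
\end{proof}

For part (iii) we need a bound for the visits of a long run to the support of $w$.

\begin{lemma}\label{cluster}
If $T\ge2$, $s\ge1$, and $g$ is the indicator of $[2,T]$, then
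\[\EE\min(Z_k,s)^2\ll\psi_k(s+L_k\log T).\]
\end{lemma}

\begin{proof}
For bounded $k$ the left side is at most $s\EE Z_k\ll s\psi_k$, so let $k$ be large. Put $X=2^k$ and $R=k^2$. We may assume that $T\le R$. Define $N(u,z)$ with $\gamma$ the restriction of $w$ to $\B_k$.

If the $n$th run contributes to $Z_k$, then $u=q_n>X/(4T)$ and $|x-p_n/u|<4/(uX)$. Its contribution is at most $N(u,z)$, where $z=q_{n-1}\equiv\pm\overline{p_n}\pmod u$. Since at most three runs contribute,
\begin{equation}\label{clus1}
\EE\min(Z_k,s)^2\ll\frac1X\sum_{X/(4T)<u\le X}\frac1u\ssum_{z\bmod u}\min(N(u,z),s)^2.
\end{equation}
Write $u=dr$, where the prime factors of $d$ are at most $R$ and those of $r$ exceed $R$. The difference $N(u,z)-N(d,z)/r$ is the sum of $N_{d'}(u,z)$ over the divisors $d'$ of $u$ which do not divide $d$, and all of these exceed $R$. By Lemma \ref{BDH}, it contributes $O(\delta_k)$ to \eqref{clus1} in each dyadic range of $u$. This is $O(\psi_kL_k\log T)$ in all.

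It remains to bound \eqref{clus1} with $N(d,z)/r$ in place of $N(u,z)$. For every $y>0$ there are $O(y/\log R)$ possible values of $r$ in $(1,y]$. Hence
\[\sum_{r>1}\min(N(d,z)/r,s)^2\ll sN(d,z)/\log R.\]
Each class modulo $d$ contains $r$ classes modulo $u$. So the terms with $r>1$ contribute
\[\ll\frac s{X\log R}\sum_{q\in\B_k}w(q)\sum_{(d,q)=1}\frac1d\ll\frac sX\sum_{q\in\B_k}w(q)\prod_{p\mid q,\ p\le R}\Big(1-\frac1p\Big)\ll s\psi_k.\]
In the last step we used that $q$ has at most $k$ prime factors.

The terms with $r=1$ contribute at most $s\delta_k\sum_{d>X/(4R)}1/d$. With $\eta=1/\log R$, the last sum is at most
\[(X/4R)^{-\eta}\prod_{p\le R}(1-p^{\eta-1})^{-1}\ll e^{-ck/\log k}(\log k)^{O(1)}\ll1/k.\]
Since $\vphi(q)/q\gg1/k$ on $\B_k$, we have $\delta_k/k\ll\psi_k$.
\end{proof}

We shall also use Freedman's inequality \cite[Theorem 1.6]{F}. Suppose that a martingale starts at zero and has differences of modulus at most $b$. Then the probability that its modulus reaches $y$, while the sum of its conditional variances is at most $v$, is at most
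\begin{equation}\label{freedman}
2\exp\big(-y^2/(2v+2by)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Implied constants may now depend on $g$. The case $\kappa(g)=\infty$ of (iii) follows from the finite case by truncating $g$, so assume that $\kappa(g)<\infty$. In (i) put $p=2$. Under the hypothesis of (i) or (ii), the monotonicity of $G$ and partial summation give
\begin{equation}\label{moment}
G(m)\ll m^{1/p},\qquad\sum_{m>y}\frac{g(m)}m\ll y^{1/p-1},\qquad\sum_{m\ge2}\frac{g(m)G(m)^{p-1}}m<\infty.
\end{equation}

As $M_Q$ is non-decreasing and $\psi_k<2$, it suffices to treat $Q=2^n$. By Lemma \ref{basic} and the Borel--Cantelli lemma, $M_{2^n}=\sum_{k\le n}Z_k+O_x(1)$ almost everywhere. By \eqref{mean},
\[\sum_{k\le n}\EE Z_k=\kappa(g)\Phi(2^n)+O\Big(1+\sum_{k\le n}\psi_k\sum_{m>k^2}\frac{g(m)}m\Big).\]
Write $\Phi=\Phi(2^n)$. The error is always $o(\Phi)$. In cases (i) and (ii), splitting the sum at $k=\Phi$ shows that it is $O(\Phi^{2/p-1}\log\Phi)=o(\Phi^{1/p})$.

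From now on $t$ runs over large powers of $2$. Let
\[\K=\{k\ge1:\Phi(2^k)\le2t\},\qquad\Delta_t[g]=\max_{n\in\K}\Big|\sum_{k\le n}(Z_k[g]-\EE Z_k[g])\Big|.\]
All sums over $k$ below are restricted to $\K$, so that $\sum\psi_k\le2t$. We must show that almost everywhere $\Delta_t[g]$ is $O(\sqrt{t\log\log t})$, $o(t^{1/p})$ or $o(t)$, in the three cases respectively. Call a family of events \emph{negligible} if its probabilities are summable over $t$.

\medskip
\emph{Part (ii).} Split $g=g_1+g_2$ according as $G(m)\le t^{1/p}$ or not. By Corollary \ref{maximal}, \eqref{mean} and \eqref{moment},
\begin{multline*}
\sum_t\EE\Big(\frac{\Delta_t[g_1]^2}{t^{2/p}}+\frac{\Delta_t[g_2]}{t^{1/p}}\Big)\\
\ll\sum_m\frac{g(m)}m\Big(G(m)\sum_{t\ge G(m)^p}t^{1-2/p}+\sum_{t<G(m)^p}t^{1-1/p}\Big)<\infty.
\end{multline*}
Hence $\Delta_t[g]=o(t^{1/p})$ almost everywhere.

\medskip
\emph{Part (i).} Let $\lambda=\log\log t$, $J=\lceil3\lambda/c_0\rceil$ and $B=2^J=(\log t)^{O(1)}$. Write $g=g_1+g_2+g_3$, where $g_1$ is the part with $m\le B$, $g_3$ is the part with $G(m)>\sqrt{t/\lambda}$, and $g_2$ is the rest. The first two ranges are disjoint for large $t$, by \eqref{moment}. The truncation defining $g_3$ is the one used for independent variables in \cite{dA}. It gives
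\[\sum_t\frac{\EE\Delta_t[g_3]}{\sqrt{t\lambda}}\ll\sum_m\frac{g(m)}m\sum_{t:\ t/\lambda<G(m)^2}\sqrt{t/\lambda}\ll V(g)<\infty,\]
so $\Delta_t[g_3]=o(\sqrt{t\lambda})$ almost everywhere. For both $g_1$ and $g_2$, and for any prescribed $j_k\ge J$, Corollary \ref{maximal} shows that
\begin{equation}\label{far}
\max_{n\in\K}\Big|\sum_{k\le n}(\EE_{k-j_k}Z_k-\EE Z_k)\Big|\le\sqrt t
\end{equation}
outside an event of probability $O((\log t)^{-2})$, which is negligible.

Consider $Z_k=Z_k[g_2]\le3\sqrt{t/\lambda}$. By \eqref{far} it remains to bound the martingales $\sum_kD_{k,i}$ for $0\le i<J$, in the notation of \eqref{Dki}. By Lemma \ref{basic}, the conditional probability that $Z_k\ne0$, given $\F_{k-i}$, is $O(2^{-i})$. With Cauchy's inequality and \eqref{square} this gives
\[|D_{k,i}|\ll2^{-i}\sqrt{t/\lambda},\qquad\EE_{k-i-1}D_{k,i}^2\ll2^{-i}\,\EE_{k-i-1}Z_k[g_2G].\]
The sum $\sum_k\EE_{k-i-1}Z_k[g_2G]$ has mean $O(t)$. By Corollary \ref{maximal}, the probability that it exceeds its mean by $t$ for some $i$ is
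\[\ll\frac{V(g_2G)}t\le\frac1t\sum_{G(m)^2\le t}\frac{g(m)G(m)^3}m.\]
The sum of this over $t$ is $O(V(g))$. So outside a negligible event the $i$th martingale has total conditional variance $O(2^{-i}t)$, for every $i<J$. Apply \eqref{freedman} with $y=A2^{-i/4}\sqrt{t\lambda}$, where $A$ is large in terms of $g$. The exceptional probabilities add up to at most $\sum_i2\exp(-2^{1+i/2}\lambda)\ll(\log t)^{-2}$. Therefore $\Delta_t[g_2]\ll\sqrt{t\lambda}$ outside a negligible event.

Now let $Z_k=Z_k[g_1]$, and for $\nu J\in\K$ put
\[W_\nu=\sum_{(\nu-1)J<k\le\nu J}Z_k,\qquad\Psi_\nu=\sum_{(\nu-1)J<k\le\nu J}\psi_k,\qquad\EE^\nu=\EE_{(\nu-2)J}.\]
For large $t$ we have $G(B)\le B$. Thus Lemma \ref{squares} applies, and any $J$ of the $Z_k$ have sum $O(B^2)$. In particular incomplete groups may be ignored. For $\nu$ of a fixed parity, the variables $W_\nu-\EE^\nu W_\nu$ are martingale differences of size $O(B^2)$. By \eqref{far} and \eqref{freedman}, the bound $\Delta_t[g_1]\ll\sqrt{t\lambda}$ will follow once we show that their conditional variances have sum $O(t)$ outside a negligible event.

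For the $\nu$ with $\Psi_\nu\le t^{-1/20}$, bound the conditional variance by $\EE^\nu W_\nu'+\EE^\nu W_\nu''$, in the notation of Lemma \ref{squares}. The sum of the second terms has mean $O(B^{O(1)}t^{39/40})$. For the first terms, note that $W_\nu'$ is at most the corresponding sum of the $Z_k[g_1^2]$. The resulting majorant has total mean $O(t)$ and, by Corollary \ref{maximal}, variance $O(B^{O(1)}t)$. The inequalities of Markov and Chebyshev dispose of these $\nu$.

There are at most $2t^{21/20}$ other values of $\nu$. For them bound the conditional variance by $V_\nu=\EE^\nu(W_\nu-\EE W_\nu)^2\ll B^4$. Corollary \ref{maximal} gives $\EE V_\nu\ll\Psi_\nu$. For $\nu\le\nu'$, Lemma \ref{squares} gives
\[\cov(V_\nu,V_{\nu'})=\cov\big(V_\nu,(W_{\nu'}-\EE W_{\nu'})^2\big)\ll B^{O(1)}(1+\nu'-\nu)^{-1/4}.\]
Hence the sum of these $V_\nu$ has mean $O(t)$ and variance $O(B^{O(1)}(t^{21/20})^{7/4})=O(t^{19/10})$. Chebyshev's inequality completes the proof of (i).

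\medskip
\emph{Part (iii).} We may assume that $g\le1$. Split $g=g_1+g_2$ according as $m\le\sqrt t$ or not. Since $V(g_1)\le\sqrt t$, Corollary \ref{maximal} gives $\EE\Delta_t[g_1]^2\ll t^{3/2}$, and so $\Delta_t[g_1]=o(t)$ almost everywhere. Also $\sum_k\EE Z_k[g_2]=o(t)$. It is therefore enough to show that $\sum_kZ_k[g_2]=o(t)$ almost everywhere.

In each block we may discard the terms with $m>t^2e^{L_k}$. By Lemma \ref{basic}, this affects the sum only on an event of probability $O(t^{-2}\sum\psi_k)=O(1/t)$.

First consider the blocks with $L_k>t^{1/10}$. The terms with $\sqrt t<m\le T_k$ have total mean $o(t)$. Their sum has variance $O(t)$, by Lemma \ref{pairs} and Corollary \ref{maximal}, so it is $o(t)$ almost everywhere. For the other terms put $\eta_i=2^ig(\lceil\exp(2^i)\rceil)$. Since $g$ is non-increasing and $\sum g(m)/m<\infty$, we have $\sum\eta_i<\infty$. If $2^{i+1}\le L_k<2^{i+2}$ and $t$ is large, then $T_k\ge\exp(2^i)$ and $t\le2^{20i}$, and
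\[\sum_{T_k<m\le t^2e^{L_k}}\frac{g(m)}m\ll\frac{\eta_i}{2^i}\cdot\frac{L_k}{\log L_k}\ll\frac{\eta_i}i.\]
So the total contribution $S_t$ of these terms satisfies
\[\sum_t\frac{\EE S_t}t\ll\sum_i\frac{\eta_i}i\,\#\{t:t\le2^{20i}\}<\infty,\]
and $S_t=o(t)$ almost everywhere.

Finally restrict to the blocks with $L_k\le t^{1/10}$. Let $T=\exp(t^{1/5})$, which exceeds $t^2e^{L_k}$, and let $Z_k$ denote the contribution of $\sqrt t<m\le T$. Put $Y_k=\min(Z_k,t)$ and $\epsilon_t=g(\lceil\sqrt t\rceil)+t^{-1/2}$. Then $\sum_t\epsilon_t<\infty$. Lemma \ref{cluster} with $s=t/\epsilon_t$ gives
\[\sum_k\EE Y_k^2\ll t(\epsilon_tt+t^{3/10})\ll\epsilon_tt^2.\]
In particular $Z_k=Y_k$ for all these $k$, outside an event of probability $O(\epsilon_t)$.

Let $j=\lceil2t^{1/5}/c_0\rceil$. By Lemma \ref{basic} and Cauchy's inequality,
\[\|\EE_{k-i}Y_k\|_2^2\ll(2^{-i}+t^{-1/2})\EE Y_k^2.\]
Decomposing into martingale differences as in \eqref{Dki}, we find that
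\[\Big\|\sum_k(Y_k-\EE_{k-j}Y_k)\Big\|_2\ll\sum_{0\le i<j}(2^{-i}+t^{-1/2})^{1/2}\epsilon_t^{1/2}t\ll\epsilon_t^{1/2}t.\]
As $\sum_t\epsilon_t<\infty$, this sum is $o(t)$ almost everywhere. Lastly,
\[0\le\sum_k\EE_{k-j}Y_k\le\sum_k\EE_{k-j}Z_k.\]
The right side has mean $o(t)$ and, by Corollary \ref{maximal}, variance $O(2^{-c_0j}Tt)=O(t)$. It is therefore $o(t)$ almost everywhere, which completes the proof.
\end{proof}

\end{document}
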